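\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{summable}}
\newtheorem*{introC}{Theorem \ref{lp}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[The Borel complexity of the Szlenk index]{The Borel complexity of the Szlenk index and of the isomorphism class of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate each level of the Szlenk hierarchy of separable Banach spaces in the Borel hierarchy. For $0<\alpha<\omega_1$, the class of spaces with Szlenk index at most $\omega^\alpha$ is $\bS_{\omega^\alpha}$-complete if $\alpha$ is a power of $\omega$, and $\bP_{\omega^\alpha+1}$-complete otherwise. The class with summable Szlenk index is $\bS_{\omega+1}$-complete. These lower bounds come from Westrick's limsup rank on trees. By contrast, for $1<p<\infty$ with $p\neq2$, the isomorphism class of $\ell_p$ is complete for differences of two $\bS_3$ sets.
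\end{abstract}

\maketitle

\section{Introduction}

The class $\mathrm{SD}$ of Banach spaces with separable dual is coanalytic and not Borel, and the Szlenk index is a coanalytic rank on it \cite{Bos}. Since the values of this index are powers of $\omega$, we have
$$\mathrm{SD}=\bigcup_{\alpha<\omega_1}\{X:\Sz(X)\le\omega^\alpha\},$$
with Borel levels. Godefroy and Saint-Raymond \cite{GS}, and then C\'uth, Dole\v zal, Doucha and Kurka \cite{CDDK1,CDDK2}, gave the separable Banach spaces Polish topologies, so one can ask for the exact Borel class of each level. The upper bound $\bP_{\omega^\alpha+1}$ is proved in \cite{CDDK2}, where its optimality is left open. We find that the answer depends on the arithmetic of $\alpha$.

\begin{introA}
Let $0<\alpha<\omega_1$. The class $\{X:\Sz(X)\le\omega^\alpha\}$ is $\bS_{\omega^\alpha}$-complete if $\alpha$ is a power of $\omega$, and is $\bP_{\omega^\alpha+1}$-complete otherwise.
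\end{introA}

Here $1$ counts as a power of $\omega$. Thus index at most $\omega$ is $\bS_\omega$-complete, while index at most $\omega^2$ is $\bP_{\omega^2+1}$-complete. We also treat the summable Szlenk index of \cite{KOS,GKL}.

\begin{introB}
The class of spaces with summable Szlenk index is $\bS_{\omega+1}$-complete.
\end{introB}

For the isomorphism class of $\ell_p$, Godefroy and Saint-Raymond \cite{GS} obtained an upper bound at an infinite level of the hierarchy and left the exact class open. In this case the true level is finite.

\begin{introC}
For $1<p<\infty$ with $p\ne2$, the class of spaces isomorphic to $\ell_p$ is $D_2(\bS_3)$-complete, where $D_2(\bS_3)$ denotes the differences of two $\bS_3$ sets.
\end{introC}

The closest earlier lower bounds come from spaces $C(K)$ with $K$ countable. C\'uth, Dole\v zal, Kurka and Rondo\v s \cite{CDKR} recently computed the complexity of their isometry classes. They also showed that summability of the Szlenk index is $\bS_\omega$-hard, answering a question from \cite{CDDK2}. In the same way, the $\bS_{\omega^\alpha}$-hardness in Theorem \ref{main} can be deduced from work of Cenzer and Mauldin \cite{CM} and Samuel \cite{Sam}, and we claim no novelty for that part. The levels $\bP_{\omega^\alpha+1}$ and $\bS_{\omega+1}$ require different spaces. As for isomorphism classes, $\ell_2$ is the only infinite-dimensional space whose class is $F_\sigma$ \cite{CDDK2}, and the class of $c_0$ is not Borel \cite{Kur}.

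Our method comes from Westrick's analysis of the Kechris--Woodin differentiability rank \cite{W}, which was later applied to the Denjoy rank \cite{W2}. It has two steps. First, statements of level $2\alpha$ are coded into the \emph{limsup rank} of well-founded trees, and the trees are turned into objects whose rank can be read from the tree. Second, one more quantifier is coded by adding up a sequence of these objects, damped so that the $k$th is invisible until the sensitivity $\eps$ is small.

The second step meets an obstruction in Banach spaces. The index is submultiplicative in $\eps$, so its value at one sensitivity limits its values at all the others. When $\alpha$ is a power of $\omega$, this removes the last quantifier altogether. Otherwise $\omega^\alpha$ is a product of two smaller ordinals, and we use the factorization to carry out the damping. Theorem \ref{summable} uses the full strength of Westrick's tree lemma, which codes statements of different levels in a single tree. Theorem \ref{lp} rests on the opposite phenomenon: the relevant trees have bounded height inside $L_p$.

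Section \ref{prelim} collects background on codes, the Szlenk index and the limsup rank. Section \ref{upper} gives the upper bounds for the Szlenk index, and Section \ref{lower} gives the matching reductions. Section \ref{lpsec} treats $\ell_p$.

\section{Preliminaries}\label{prelim}

Section \ref{codes} fixes the coding of Banach spaces. Sections \ref{szlenk} and \ref{limsup} recall the two ranks that we compare, and Section \ref{blocks} describes the kind of space used in the reductions.

\subsection{Basic notions and encoding Banach spaces}\label{codes}

Our Banach spaces are real and separable. Following \cite{CDDK1}, let $V$ be the set of finitely supported rational sequences, and let $\mathcal P\subseteq\R^V$ be the Polish space of seminorms on $V$. A point $\mu\in\mathcal P$ codes the space $X_\mu$ obtained by extending $\mu$ to $c_{00}$, dividing by its kernel and completing. Let $\mathcal B$ be the set of codes whose extension to $c_{00}$ is a norm. If $I$ is countably infinite, a fixed enumeration of $I$ turns each norm on $c_{00}(I)$ into a point of $\mathcal B$.

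We identify a class of spaces with its set of codes, and we index the Borel hierarchy as in \cite{Kec}. A class is \emph{$\Gamma$-complete} if it is a $\Gamma$ subset of $\mathcal P$ and every $\Gamma$ subset of $2^\N$ is its preimage under a continuous map $2^\N\to\mathcal B$. Our results therefore hold in both $\mathcal P$ and $\mathcal B$.

For each admissible topology of \cite{GS} there is a continuous translation of codes into $\mathcal P$, and a Baire class one translation back \cite{CDDK1}. Hence our upper bounds hold for those topologies too, and the bounds at infinite levels remain optimal there.

All arithmetic on ordinals is ordinal arithmetic. In particular $1+2\gamma=2\gamma=\gamma$ when $\gamma$ is a limit.

\subsection{The Szlenk index}\label{szlenk}

For a weak$^*$ compact set $L\subseteq X^*$ and $\eps>0$, let
$$s_\eps(L)=\{\ph\in L:\diam(L\cap U)>\eps\text{ for every weak}^*\text{ neighborhood }U\text{ of }\ph\}.$$
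Iterate this operation, taking intersections at limits, to define $s_\eps^\beta(L)$. Let $\Sz(L,\eps)$ be the least $\beta$ with $s_\eps^\beta(L)=\emptyset$, or $\infty$ if there is none. By compactness it is never a limit ordinal. Put $\Sz(L)=\sup_\eps\Sz(L,\eps)$. When $L=B_{X^*}$ we write $\Sz(X,\eps)$ and $\Sz(X)$.

The space $X$ has \emph{summable Szlenk index} if there is a constant $M$ such that
$$s_{\eps_1}\cdots s_{\eps_n}(B_{X^*})\neq\emptyset\quad\Longrightarrow\quad\eps_1+\dots+\eps_n\le M.$$

We use two known facts. The first is Lancien's submultiplicativity \cite{Lan}, in the form
\begin{equation}\label{submult}
\Sz(X,2^{-n})\le\Sz(X,1/2)^n.
\end{equation}
The second lets us compute with a small part of the dual ball.

\begin{thm}[Causey \cite{Cau}]\label{hull}
Let $\alpha>0$, and let $K\subseteq X^*$ be weak$^*$ compact with $\Sz(K)\le\omega^\alpha$. Then the weak$^*$ closed convex hull of $K$ has Szlenk index at most $\omega^\alpha$.
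\end{thm}

\subsection{Westrick's limsup rank}\label{limsup}

Trees are subtrees of $\N^{<\N}$, and the set of trees has the product topology. Write $T_\sigma=\{\tau:\sigma^\smallfrown\tau\in T\}$.

\begin{definition}[\cite{W}]
The empty tree has limsup rank $0$. A nonempty well-founded tree $T$ has limsup rank
$$|T|_{ls}=\max\Bigl(\sup_n|T_{\langle n\rangle}|_{ls},\ \bigl(\limsup_n|T_{\langle n\rangle}|_{ls}\bigr)+1\Bigr).$$
\end{definition}

For $\sigma\in T$ put $r(\sigma)=|T_\sigma|_{ls}$. This is always a successor ordinal \cite[Proposition 4.4]{W}, and $r(\tau)\le r(\sigma)$ whenever $\tau\supseteq\sigma$.

\begin{lem}\label{branching}
Let $T$ be well-founded and $\sigma\in T$. Then $r(\sigma)>\beta+1$ if and only if infinitely many $\tau\supsetneq\sigma$ in $T$ have $r(\tau)>\beta$. In particular, only finitely many $\tau\supseteq\sigma$ have $r(\tau)=r(\sigma)$.
\end{lem}

\begin{proof}
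If there are infinitely many such $\tau$, K\"onig's lemma gives a node $\nu\supseteq\sigma$ with infinitely many children of rank greater than $\beta$. Then $r(\sigma)\ge r(\nu)\ge\beta+2$.

Conversely, suppose $r(\sigma)>\beta+1$. Either infinitely many children of $\sigma$ have rank greater than $\beta$, or some child has rank greater than $\beta+1$. In the second case we repeat the argument at that child. The process stops because $T$ is well-founded.

For the last statement, take $\beta$ with $r(\sigma)=\beta+1$.
\end{proof}

\begin{thm}[Westrick {\cite[Lemma 4.7]{W}}]\label{trees}
Let $\alpha_1,\dots,\alpha_k$ be nonzero countable ordinals, and let $A_i\subseteq2^\N$ be $\bS_{2\alpha_i}$. There is a continuous map $z\mapsto T(z)$ into the nonempty well-founded trees such that
\begin{itemize}
\item $|T(z)|_{ls}=\max_i\alpha_i+1$ if $z$ lies in none of the $A_i$;
\item $|T(z)|_{ls}\le\alpha_i$ if $z\in A_i$.
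\end{itemize}
\end{thm}

This is the boldface form of the cited lemma, which computes a tree from recursive ordinals and $\Sigma_{2\alpha_i}$ statements about integers. That construction relativizes uniformly. Choose a real $P$ which computes the $\alpha_i$ and makes each statement ``$z\in A_i$'' uniformly $\Sigma_{2\alpha_i}$ in $z\oplus P$, and run the construction with oracle $z\oplus P$. The result is a total Turing functional, so it is continuous in $z$.

\subsection{Spaces given by norming sets}\label{blocks}

Let $I$ be countably infinite. A \emph{norming set} on $I$ is a pointwise compact set $K$ of finitely supported functions $I\to[-1,1]$ which contains every coordinate functional $e_i^*$, and which is closed under changing the signs of coordinates and under replacing coordinates by $0$. Let $X_K$ be the completion of $c_{00}(I)$ under
$$\|x\|=\max_{\ph\in K}\sum_i\ph(i)x(i).$$
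Our examples are variants of the generalized Schreier spaces \cite{AA}, with several weights as in mixed Tsirelson norms \cite{AD}.

We have $\|e_i\|=\|e_i^*\|=1$. On bounded subsets of $X_K^*$ the weak$^*$ topology is that of pointwise convergence. By the bipolar theorem, $B_{X_K^*}$ is the weak$^*$ closed convex hull of $K$. Finally, $\|x\|$ depends only on the members of $K$ supported inside the support of $x$. This is why the reductions of Section \ref{lower} are continuous.

\section{Having index at most $\omega^\alpha$ is $\bP_{\omega^\alpha+1}$, and sometimes $\bS_{\omega^\alpha}$}\label{upper}

In Section \ref{fixed} we count the quantifiers needed at a fixed sensitivity. A count of this kind appears in \cite{CDDK2}, and we include it to have the precise levels. In Section \ref{last} we add the quantifier over $\eps$.

\subsection{Each derivation costs two quantifiers}\label{fixed}

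Identify the dual ball of $X_\mu$, in its weak$^*$ topology, with the compact set
$$B_\mu=\{\ph\in\R^V:\ph\text{ is }\mathbb Q\text{-linear and }|\ph(v)|\le\mu(v)\text{ for all }v\in V\}.$$
A diagonal argument gives the following.
\begin{equation}\label{usc}
\text{If $\mu_n\to\mu$ and $\ph_n\in B_{\mu_n}$, a subsequence of $(\ph_n)$ converges to a point of $B_\mu$.}
\end{equation}

\begin{prop}\label{count}
For $\eps>0$ and $\beta<\omega_1$, the set $\{\mu:s_\eps^\beta(B_\mu)=\emptyset\}$ is $\bS_{1+2\beta}$. For $\eps_1,\dots,\eps_n>0$, the set $\{\mu:s_{\eps_1}\cdots s_{\eps_n}(B_\mu)=\emptyset\}$ is $\bS_{1+2n}$.
\end{prop}

\begin{proof}
Say that a family of compact sets $L_\mu\subseteq B_\mu$ has \emph{class $\xi$} if $\{\mu:L_\mu\cap F=\emptyset\}$ is $\bS_\xi$ for every closed $F\subseteq\R^V$. By \eqref{usc}, the family $B_\mu$ has class $1$.

Suppose $L_\mu$ has class $\xi$. Open sets are $F_\sigma$, so ``$L_\mu$ meets $U$'' is $\bS_{\xi+1}$ for each open $U$. Now $\diam(L_\mu\cap U)>\eps$ if and only if there are $v\in V$ and rationals $a,b$ such that $a-b>\eps\mu(v)$ and $L_\mu$ meets both
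$$U\cap\{\ph:\ph(v)>a\}\qquad\text{and}\qquad U\cap\{\ph:\ph(v)<b\}.$$
This condition is again $\bS_{\xi+1}$. By compactness, $s_\eps(L_\mu)\cap F=\emptyset$ if and only if there are finitely many basic open sets $U_i$ such that $\diam(L_\mu\cap U_i)\le\eps$ for each $i$ and $L_\mu$ misses $F\setminus\bigcup_iU_i$. Thus $s_\eps(L_\mu)$ has class $\xi+2$.

If $\gamma$ is a limit, $s_\eps^\gamma(B_\mu)$ misses $F$ if and only if $s_\eps^\beta(B_\mu)$ misses $F$ for some $\beta<\gamma$. So this family has class $\gamma$. Both statements follow by induction, taking $F=\R^V$.
\end{proof}

\subsection{The quantifier over the sensitivity}\label{last}

\begin{prop}\label{bounds}
Let $0<\alpha<\omega_1$ and $\gamma=\omega^\alpha$.
\begin{enumerate}
\item The class $\{X:\Sz(X)\le\gamma\}$ is $\bP_{\gamma+1}$.
\item If $\alpha$ is a power of $\omega$, this class is $\bS_\gamma$.
\item The class of spaces with summable Szlenk index is $\bS_{\omega+1}$.
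\end{enumerate}
\end{prop}

\begin{proof}
We have $\Sz(X_\mu)\le\gamma$ if and only if $s^\gamma_{1/n}(B_\mu)=\emptyset$ for all $n$. This gives (1).

If $\alpha$ is a power of $\omega$, the ordinals below $\gamma$ are closed under multiplication. Suppose $s^\gamma_{1/2}(B_\mu)=\emptyset$. Then $\Sz(X_\mu,1/2)<\gamma$, because this index is not a limit. By \eqref{submult}, $\Sz(X_\mu)\le\gamma$. So the single sensitivity $1/2$ decides membership, which gives (2).

Summability says that for some integer $M$, we have $s_{\eps_1}\cdots s_{\eps_n}(B_\mu)=\emptyset$ for all tuples of positive rationals with sum greater than $M$. For fixed $M$ this is a countable intersection of sets of finite Borel class, so it is $\bP_\omega$. This gives (3).
\end{proof}

\section{The upper bounds for the Szlenk index are sharp}\label{lower}

In Section \ref{making} we build a Banach space from a sequence of trees. In Section \ref{reading} we estimate its Szlenk index by the limsup ranks of those trees. Section \ref{hard} combines this with Theorem \ref{trees}, and Section \ref{sumsec} adapts the construction to summability.

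\subsection{Making Banach spaces out of sequences of trees}\label{making}

The functionals will be signed indicators of chains in the trees, with those from the $k$th tree multiplied by $\delta_k=2^{-k-1}$. On its own this factor would hide nothing, because the dual norm adapts to the norming set: a long damped chain would still have norm $1$. We therefore label the nodes by ordinals, divide the labels into bands, and also admit undamped chains which stay in one band. A damped chain inside one band then has norm at most $\delta_k$, however long it is.

Fix a countable limit ordinal $\gamma$ and a factorization $\gamma=\eta\cdot\theta$. Each $\beta<\gamma$ is uniquely $\eta\cdot b+a$ with $b<\theta$ and $a<\eta$. Call $b$ the \emph{band} of $\beta$ and $a$ its \emph{remainder}. Enumerate $\N^{<\N}$ as $(\sigma^m)_{m\in\N}$ and $\gamma$ as $(\beta^n)_{n\in\N}$, without repetitions, and put
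$$J=\{(\sigma^m,\beta^n):n\le m\}.$$
Each node has finitely many labels in $J$, and each label is available at all but finitely many nodes.

A \emph{$T$-chain} is a finite set $\{(\sigma_1,\beta_1),\dots,(\sigma_j,\beta_j)\}\subseteq J$, possibly empty, such that $\sigma_1\subsetneq\dots\subsetneq\sigma_j$ lie in $T$ and $\beta_1>\dots>\beta_j$. Its \emph{end} is $(\sigma_j,\beta_j)$. A \emph{signed indicator} of a set is a function which is $\pm1$ on that set and $0$ elsewhere.

\begin{definition}\label{defK}
Given well-founded trees $(T^k)_{k\in\N}$, let $K$ consist of the following functions on $\N\times J$:
\begin{enumerate}
\item all $\pm e_i^*$;
\item the \emph{narrow} functionals, which are the signed indicators of the sets $\{k\}\times F$, where $F$ is a $T^k$-chain whose labels all have the same band;
\item the \emph{damped} functionals, which are $\delta_k$ times the signed indicators of the sets $\{k\}\times F$, where $F$ is any $T^k$-chain.
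\end{enumerate}
\end{definition}

Subsets of chains are chains. A set all of whose finite subsets are $T^k$-chains is finite, since the labels decrease. It follows that $K$ is pointwise closed and is a norming set. The norm of a given $x\in c_{00}(\N\times J)$ depends on finitely many nodes of finitely many trees. So the code of $X_K$ is a continuous function of $(T^k)_k$.

\subsection{Reading the Szlenk index off the trees}\label{reading}

\begin{prop}\label{large}
If $|T^k|_{ls}>\gamma$ for some $k$, then $\Sz(X_K)>\gamma$.
\end{prop}

\begin{proof}
Fix such a $k$ and $\eps<\delta_k$. For a $T^k$-chain $F$, let $\ph_F$ be $\delta_k$ times the indicator of $\{k\}\times F$. In this proof, regard the empty chain as having end $(\emptyset,\gamma)$. We show by induction on $\beta$ that if $F$ has end $(\sigma,\beta)$ and $r(\sigma)>\beta$, then $\ph_F\in s_\eps^\beta(K)$.

This is clear for $\beta=0$. Let $\beta'<\beta$. By Lemma \ref{branching}, infinitely many $\tau\supsetneq\sigma$ have $r(\tau)>\beta'$. For all but finitely many of them $(\tau,\beta')\in J$, so $F\cup\{(\tau,\beta')\}$ is a chain. By induction the functionals of these chains lie in $s_\eps^{\beta'}(K)$. They converge weak$^*$ to $\ph_F$ and are at distance $\delta_k$ from it. Hence $\ph_F\in s_\eps^{\beta'+1}(K)$. As $\beta'<\beta$ was arbitrary, the induction is complete.

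The empty chain now gives $0\in s_\eps^\gamma(K)\subseteq s_\eps^\gamma(B_{X_K^*})$.
\end{proof}

The second part of the next proposition is the damping estimate. At a fixed sensitivity, all but finitely many trees contribute only the maximum of $\eta$ and $\theta$, although at a finer sensitivity each may contribute their product.

\begin{prop}\label{small}
Let $\eps>0$. Then $\Sz(K,\eps)\le\zeta+2$ for each of the following ordinals:
\begin{enumerate}
\item $\zeta=\sup_k|T^k|_{ls}$;
\item $\zeta=\max\bigl(\{\eta,\theta\}\cup\{|T^k|_{ls}:2\delta_k>\eps\}\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
We will find a function $\rho:K\setminus\{0\}\to[0,\zeta]$, and for each $\ph\ne0$ a weak$^*$ neighborhood $U_\ph\subseteq K\setminus\{0\}$, such that
\begin{equation}\label{drop}
\text{every $\psi\in U_\ph$ satisfies $\rho(\psi)<\rho(\ph)$ or $\|\psi-\ph\|\le\eps/2$.}
\end{equation}
Given these, induction on $\rho(\ph)$ shows that $U_\ph\cap s_\eps^{\rho(\ph)}(K)$ has diameter at most $\eps$, and hence that $\ph\notin s_\eps^{\rho(\ph)+1}(K)$. Thus $s_\eps^{\zeta+1}(K)\subseteq\{0\}$, and the proposition follows.

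A functional $\pm e_i^*$ which is not narrow is isolated in $K$. For it we take $U_\ph=\{\ph\}$ and $\rho(\ph)=0$.

Otherwise $\ph$ is narrow or damped, with support $\{k\}\times F$, where $F$ has end $(\sigma,\beta)$. Let $H$ consist of those $(\tau,\beta')\in J$ such that either $\tau\subseteq\sigma$, or $\tau\in T^k$ extends $\sigma$ and $r(\tau)=r(\sigma)$. By Lemma \ref{branching}, $H$ is finite. Members of $K$ take only the values $0,\pm\delta_k,\pm1$ on $\{k\}\times J$, so
$$U_\ph=\{\psi\in K:\psi\text{ agrees with }\ph\text{ on }\{k\}\times H\}$$
is a neighborhood of $\ph$. Any $\psi\in U_\ph\setminus\{\ph\}$ is of the same kind as $\ph$. Its chain is $F\cup E$, where $E$ is nonempty and disjoint from $H$. Thus the nodes in $E$ properly extend $\sigma$, and the end $(\tau,\beta')$ of $F\cup E$ satisfies
$$r(\tau)<r(\sigma)\qquad\text{and}\qquad\beta'<\beta.$$

For (1), take $\rho(\ph)=r(\sigma)$. For (2) there are three cases.
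\begin{itemize}
\item If $\ph$ is damped and $2\delta_k>\eps$, take $\rho(\ph)=r(\sigma)$ as before.
\item If $\ph$ is narrow, let $\rho(\ph)$ be the remainder of $\beta$. Here $\beta'$ has the same band as $\beta$, so its remainder is smaller.
\item If $\ph$ is damped and $2\delta_k\le\eps$, let $\rho(\ph)$ be the band of $\beta$. If the band of $\beta'$ is not smaller, then all labels in $E$ have the same band. So $\psi-\ph$ is $\delta_k$ times a narrow functional, and $\|\psi-\ph\|\le\delta_k\le\eps/2$.
\end{itemize}
In every case \eqref{drop} holds.
\end{proof}

\subsection{Recognizing spaces of index at most $\omega^\alpha$}\label{hard}

\begin{thm}\label{main}
Let $0<\alpha<\omega_1$. The class $\{X:\Sz(X)\le\omega^\alpha\}$ is $\bS_{\omega^\alpha}$-complete if $\alpha$ is a power of $\omega$, and is $\bP_{\omega^\alpha+1}$-complete otherwise.
\end{thm}

\begin{proof}
The upper bounds are in Proposition \ref{bounds}. Put $\gamma=\omega^\alpha$. Since $2\gamma=\gamma$ and nonempty trees have successor rank, Theorem \ref{trees} assigns to each $\bS_\gamma$ set $A$ a continuous family of trees $T_A(z)$ with
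$$z\in A\Rightarrow|T_A(z)|_{ls}<\gamma,\qquad z\notin A\Rightarrow|T_A(z)|_{ls}=\gamma+1.$$

First let $A$ be $\bS_\gamma$. Form $K$ with $\eta=\gamma$, $\theta=1$ and $T^k=T_A(z)$ for every $k$. If $z\notin A$, then $\Sz(X_K)>\gamma$ by Proposition \ref{large}. If $z\in A$, then $\Sz(K)<\gamma$ by Proposition \ref{small}(1), so $\Sz(X_K)\le\gamma$ by Theorem \ref{hull}. This proves the first statement.

Now suppose $\alpha$ is not a power of $\omega$. Its Cantor normal form gives $\alpha=\alpha'+\alpha''$ with $\alpha',\alpha''<\alpha$. Take $\eta=\omega^{\alpha'}$ and $\theta=\omega^{\alpha''}$, both of which are less than $\gamma$. Let $B=\bigcap_kA_k$ be a $\bP_{\gamma+1}$ set, with each $A_k$ in $\bS_\gamma$, and form $K$ from the trees $T^k=T_{A_k}(z)$.

If $z\notin B$, then some $T^k$ has rank $\gamma+1$, so $\Sz(X_K)>\gamma$. If $z\in B$, then for each $\eps$ the ordinal in Proposition \ref{small}(2) is the maximum of finitely many ordinals below $\gamma$. Hence $\Sz(K)\le\gamma$, and Theorem \ref{hull} gives $\Sz(X_K)\le\gamma$.
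\end{proof}

\subsection{Recognizing a summable index is $\bS_{\omega+1}$-hard}\label{sumsec}

Here we must code statements of arbitrarily high finite level while controlling the summability constant. We damp the $k$th tree by measuring its chains in $\ell_{p_k}$ for a large $p_k$. The following lemma takes the place of Theorem \ref{hull}.

\begin{lem}\label{potential}
Let $K$ be a norming set. Suppose $h:K\to[0,C]$ satisfies
\begin{equation}\label{pot}
\limsup_n\bigl(h(\ph_n)+\|\ph_n-\ph\|\bigr)\le h(\ph)
\end{equation}
whenever $\ph_n\to\ph$ weak$^*$ in $K$. Then $X_K$ has summable Szlenk index.
\end{lem}

\begin{proof}
The function $h$ is upper semicontinuous, hence Borel. Every $x^*\in B_{X_K^*}$ is the barycenter of a probability measure on $K$. Let $\hat h(x^*)$ be the supremum of $\int h\,dm$ over all such measures $m$.

We claim that $\hat h$ satisfies \eqref{pot} on the dual ball. Let $x_n^*\to x^*$ weak$^*$, and pass to a subsequence along which the limsup is a limit. Choose measures $m_n$ with barycenter $x_n^*$ and $\int h\,dm_n\ge\hat h(x_n^*)-1/n$. Passing to a further subsequence, assume that $m_n$ converges weakly to a measure $m$. The barycenter of $m$ is $x^*$. By Skorokhod's representation theorem, there are $K$-valued random variables $\Phi_n$ and $\Phi$, with laws $m_n$ and $m$, such that $\Phi_n\to\Phi$ almost surely. Then
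$$\hat h(x_n^*)+\|x_n^*-x^*\|\le\mathbb E\bigl(h(\Phi_n)+\|\Phi_n-\Phi\|\bigr)+1/n.$$
The integrands are uniformly bounded. By Fatou's lemma and \eqref{pot}, the limsup of the right side is at most $\mathbb Eh(\Phi)\le\hat h(x^*)$. This proves the claim.

Let $L$ be a weak$^*$ compact subset of the dual ball. Each $x^*\in s_\eps(L)$ is a weak$^*$ limit of points of $L$ at distance greater than $\eps/2$ from $x^*$. So $\hat h(x^*)\ge\inf_L\hat h+\eps/2$. It follows that $s_{\eps_1}\cdots s_{\eps_n}(B_{X_K^*})\neq\emptyset$ implies $\sum_i\eps_i\le2C$.
\end{proof}

\begin{definition}\label{defL}
Let $(T^k)_k$ be nonempty well-founded trees of finite limsup rank. Let $1<p_k<\infty$, with conjugate exponents $q_k$. Let $K'$ consist of all $\pm e_i^*$ on $\N\times\N^{<\N}$, together with all $\ph$ such that for some $k$, $\|\ph\|_{q_k}\le1$ and $\ph$ is supported on $\{k\}\times F$ for a set $F$ of pairwise comparable nodes of $T^k$.
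\end{definition}

Such sets $F$ are finite because the trees are well-founded. So $K'$ is a norming set. For fixed exponents, the code of $X_{K'}$ again depends continuously on the trees.

\begin{prop}\label{sumchar}
The space $X_{K'}$ has summable Szlenk index if and only if $C=\sup_k|T^k|_{ls}^{1/p_k}$ is finite.
\end{prop}

\begin{proof}
Suppose $|T^k|_{ls}=D+1$ with $D\ge1$, and let $\eps<D^{-1/q_k}$. Let $F$ be a set of $j\le D$ comparable nodes whose longest member $\sigma$ has $r(\sigma)>D-j$. If $F$ is empty, take $\sigma$ to be the root. Then $D^{-1/q_k}$ times the indicator of $\{k\}\times F$ lies in $s_\eps^{D-j}(K')$. This is clear for $j=D$. It follows for smaller $j$ by downward induction, because Lemma \ref{branching} gives infinitely many $\tau\supsetneq\sigma$ with $r(\tau)>D-j-1$ which can be added to $F$. Hence $0\in s_\eps^D(K')$. Any summability constant is therefore at least $D\cdot D^{-1/q_k}=D^{1/p_k}$, and so summability implies $C<\infty$.

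Conversely, suppose $C<\infty$. Put $h(0)=C+1$. Put $h=0$ at the isolated points $\pm e^*_{(k,\sigma)}$ with $\sigma\notin T^k$. Any other $\ph\in K'$ is supported on comparable nodes of some $T^k$. Let $\sigma$ be the longest node in its support, write $p=p_k$ and $q=q_k$, and put
$$h(\ph)=r(\sigma)^{1/p}\bigl(1-\|\ph\|_q^q\bigr)^{1/q}\le C.$$

Condition \eqref{pot} is immediate at $0$ and at isolated points. So let $\ph_n\to\ph$, with $\ph$ as in the last case. For large $n$, the support of $\ph_n$ contains $(k,\sigma)$. Let $H$ be the finite set consisting of the initial segments of $\sigma$ and the extensions of $\sigma$ of rank $r(\sigma)$. Write $\ph_n=v_n+u_n$, where $v_n$ is the restriction of $\ph_n$ to $\{k\}\times H$. Then $v_n\to\ph$ in norm, and $\|u_n\|\le\|u_n\|_q$.

If $u_n\neq0$, the longest node of $\ph_n$ has rank at most $r(\sigma)-1$. H\"older's inequality then gives
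\begin{align*}
h(\ph_n)+\|u_n\|&\le(r(\sigma)-1)^{1/p}\bigl(1-\|v_n\|_q^q-\|u_n\|_q^q\bigr)^{1/q}+\|u_n\|_q\\
&\le r(\sigma)^{1/p}\bigl(1-\|v_n\|_q^q\bigr)^{1/q}.
\end{align*}
If $u_n=0$, then $h(\ph_n)$ equals the last expression. That expression tends to $h(\ph)$. Thus \eqref{pot} holds, and Lemma \ref{potential} applies.
\end{proof}

\begin{thm}\label{summable}
The class of spaces with summable Szlenk index is $\bS_{\omega+1}$-complete.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{bounds}(3). Write a given $\bS_{\omega+1}$ set as an increasing union $A=\bigcup_{M\ge2}P_M$ of $\bP_\omega$ sets. Write $P_M=\bigcap_nA_{M,n}$, where $A_{M,n}$ is $\bS_{2d}$ for some integer $d=d(M,n)\ge2$.

Apply Theorem \ref{trees} to two sets at once: the empty set with the ordinal $M^d$, and $A_{M,n}$ with the ordinal $d$. This gives trees $T^{M,n}(z)$ whose limsup rank is at most $d$ if $z\in A_{M,n}$, and is $M^d+1$ otherwise. So $|T^{M,n}(z)|_{ls}^{1/d}$ is at most $2$ in the first case, and lies in $[M,M+1]$ in the second.

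Form $K'$ from these trees, giving $T^{M,n}(z)$ the exponent $d(M,n)$. By Proposition \ref{sumchar}, $X_{K'}$ has summable index exactly when $z\in P_M$ for all but finitely many $M$. This is equivalent to $z\in A$.
\end{proof}

\section{Being isomorphic to $\ell_p$ is $D_2(\bS_3)$-complete}\label{lpsec}

Fix $1<p<\infty$ with $p\ne2$. Recall that $X$ is an $\mathcal L_{p,\lambda}$-space if each of its finite-dimensional subspaces lies in a subspace which is $\lambda$-isomorphic to some $\ell_p^n$. For an integer $\lambda\ge1$, let $\Lambda_\lambda$ be the set of codes of infinite-dimensional spaces which are $\mathcal L_{p,\lambda'}$ for all $\lambda'>\lambda$. We use the following facts.
\begin{itemize}
\item Each $\Lambda_\lambda$ is $\bP_2$ \cite{CDDK2}.
\item If $\mu\in\Lambda_\lambda$, then $X_\mu$ embeds isomorphically in $L_p[0,1]$ \cite{LP}.
\item If $\mu\in\Lambda_\lambda$, then $X_\mu$ is isomorphic to $\ell_p$ if and only if it has no subspace isomorphic to $\ell_2$ \cite{JO}.
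\end{itemize}
The task is thus to detect a copy of $\ell_2$ with few quantifiers. Section \ref{finite} introduces a finite rank for this purpose. Section \ref{lpupper} derives the upper bound, and Section \ref{lplower} gives the reduction.

\subsection{A rank on finite sequences which is bounded in $L_p$}\label{finite}

In the limsup rank, a node gains rank from infinitely many children. Here it will gain rank from a fixed finite number of children, provided that they are arranged like unit vectors of $\ell_p$.

\begin{definition}
Fix a code $\mu$, a real $C\ge1$, and integers $b,M\ge1$. A sequence $\bar y=(y_1,\dots,y_j)$ in $V$ is \emph{Hilbertian} if it is empty, or if $1/2<\mu(y_i)<2$ for each $i$ and
$$b^{-1}j^{1/2}<\mu\Bigl(\sum_i\pm y_i\Bigr)<bj^{1/2}\quad\text{for all choices of signs.}$$
A tuple $(w_1,\dots,w_M)$ in $V$ is \emph{$\ell_p$-like} if
$$C^{-1}M^{1/p}<\mu\Bigl(\sum_i\pm w_i\Bigr)<CM^{1/p}\quad\text{for all choices of signs.}$$
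Let $R_0(\bar y)$ mean that $\bar y$ is Hilbertian. Let $R_{d+1}(\bar y)$ mean that $\bar y$ is Hilbertian and that some $\ell_p$-like tuple $(w_1,\dots,w_M)$ satisfies $R_d(\bar y^\smallfrown w_i)$ for every $i$.
\end{definition}

Each $R_d(\bar y)$ is an open condition on $\mu$, and $R_{d+1}$ implies $R_d$ by induction. The proof of the next lemma uses square function estimates of the kind familiar from \cite{KP,JO}.

\begin{lem}\label{depth}
Suppose $X_\mu$ embeds isomorphically in $L_p[0,1]$. For every $b$ and $C$ there are $M$ and $k$ such that $R_k(\emptyset)$ fails.
\end{lem}

\begin{proof}
Regard vectors as functions, with $\mu(y)\le\|y\|_p\le a\mu(y)$. Write $S(\bar y)=(\sum_i|y_i|^2)^{1/2}$. By Khintchine's inequality there is a constant $\kappa$, depending only on $p$ and $a$, such that
$$\kappa^{-1}\min_\pm\mu\Bigl(\sum_i\pm y_i\Bigr)\le\|S(\bar y)\|_p\le\kappa\max_\pm\mu\Bigl(\sum_i\pm y_i\Bigr).$$
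Below, the positive constants $c$ and $c'$ do not depend on $k$ or $M$. We take $k$ large, and then $M$ large compared with $k$.

Suppose $R_k(\emptyset)$ holds. We choose $y_1,\dots,y_k$ in turn, maintaining $R_{k-j}(y_1,\dots,y_j)$. Given the current sequence $\bar y$, there is an $\ell_p$-like tuple $\bar w$ any of whose terms is a permitted next choice. All these vectors have $L_p$ norm at most $2a$.

\emph{Case 1: $p>2$.} Write $S=S(\bar y)$, so that $\|S\|_p\le2ak$. By H\"older's inequality,
$$\frac1M\sum_i\int S^{p-2}|w_i|^2\le\frac1M\|S\|_p^{p-2}\|S(\bar w)\|_p^2\le(2ak)^{p-2}(\kappa C)^2M^{2/p-1}\le1$$
for large $M$. Choose $w_i$ with $\int S^{p-2}|w_i|^2\le1$. For $s,t\ge0$ we have
$$(s+t)^{p/2}\le s^{p/2}+c\bigl(s^{p/2-1}t+t^{p/2}\bigr),$$
so this choice increases $\int S^p$ by at most $c'=c(1+(2a)^p)$. The final sequence is Hilbertian, and therefore
$$(\kappa b)^{-p}k^{p/2}\le\int S(y_1,\dots,y_k)^p\le c'k.$$
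This is false for large $k$.

\emph{Case 2: $p<2$.} Let $g=\max_i|y_i|$, with $g=0$ if $\bar y$ is empty, and let $m=\max_i|w_i|$. Since $S(\bar w)^2\le m^{2-p}\sum_i|w_i|^p$, H\"older's inequality gives
$$(\kappa C)^{-p}M\le\int S(\bar w)^p\le\Bigl(\int m^p\Bigr)^{1-p/2}\bigl((2a)^pM\bigr)^{p/2}.$$
Thus $\int m^p\ge2cM$ for a suitable $c$. For large $M$ it follows that
$$\sum_i\int(|w_i|^p-g^p)^+\ge\int(m^p-g^p)\ge2cM-(2a)^pk\ge cM.$$
So some choice of $w_i$ increases $\int g^p$ by at least $c$. The final sequence is Hilbertian, and therefore
$$ck\le\int S(y_1,\dots,y_k)^p\le(\kappa b)^pk^{p/2}.$$
This is again false for large $k$.
\end{proof}

\subsection{Being isomorphic to $\ell_p$ is $D_2(\bS_3)$}\label{lpupper}

\begin{lem}\label{witness}
For each $f\ge1$ there is a $\bS_3$ set $W_f\subseteq\mathcal P$ with the following properties.
\begin{enumerate}
\item If $X_\mu$ embeds in $\ell_p$ with distortion at most $f$, then $\mu\notin W_f$.
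\item If $X_\mu$ embeds isomorphically in $L_p[0,1]$ and contains an isomorphic copy of $\ell_2$, then $\mu\in W_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $C=3f$. Put $\mu\in W_f$ if there are $b,M,d$ and a finite sequence $\bar y$ in $V$ such that
\begin{itemize}
\item $\bar y$ is Hilbertian and $R_{d+1}(\bar y)$ fails, and
\item $0$ lies in the weak closure in $X_\mu$ of $E_\mu=\{w\in V:R_d(\bar y^\smallfrown w)\}$.
\end{itemize}
The first condition is the intersection of an open set and a closed set. The second says that for every $n$ and all $\ph_1,\dots,\ph_n\in B_\mu$, some $w\in E_\mu$ has $\max_i|\ph_i(w)|<1/n$. For fixed $n$ the failure of this is closed in $\mu$, by \eqref{usc} and the openness of ``$w\in E_\mu$''. So the second condition is $\bP_2$, and $W_f$ is $\bS_3$.

For (1), suppose that $X_\mu$ embeds in $\ell_p$ with $\mu(x)\le\|x\|_p\le f\mu(x)$, and that both conditions hold. The dual of $X_\mu$ is separable and $E_\mu$ is bounded, so $E_\mu$ contains a weakly null sequence. Its terms have $\ell_p$ norm between $1/2$ and $2f$. We can choose $M$ of them which are as close as we like to disjointly supported vectors, and so arrange that
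$$\tfrac13M^{1/p}<\Bigl\|\sum_i\pm w_i\Bigr\|_p<3fM^{1/p}\quad\text{for all choices of signs.}$$
This tuple is $\ell_p$-like. Hence $R_{d+1}(\bar y)$ holds, a contradiction.

For (2), a small perturbation gives a sequence $(u_n)$ in $V$ which is equivalent to the unit vector basis of $\ell_2$ and satisfies $1/2<\mu(u_n)<2$. Choose $b$ so that all its finite subsequences are Hilbertian, and then choose $M$ by Lemma \ref{depth}. Let $d$ be least such that $R_{d+1}(\bar y)$ fails for some finite subsequence $\bar y$ of $(u_n)$. There is such a $d$, by Lemma \ref{depth} applied to the empty subsequence. By the minimality of $d$, every finite subsequence satisfies $R_d$. So $E_\mu$ contains $u_n$ for all large $n$. Since $(u_n)$ is weakly null, $\mu\in W_f$.
\end{proof}

\begin{prop}\label{lpbound}
The class of spaces isomorphic to $\ell_p$ is $D_2(\bS_3)$.
\end{prop}

\begin{proof}
We first claim that for each $\lambda$ there is $f(\lambda)\ge1$ such that every space coded in $\Lambda_\lambda$ and isomorphic to $\ell_p$ embeds in $\ell_p$ with distortion at most $f(\lambda)$. Otherwise, choose such spaces $X_n$ whose least distortions tend to infinity. Their $\ell_p$-sum $X$ is an $\mathcal L_{p,\lambda+1}$-space.

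The space $X$ contains no copy of $\ell_2$. Indeed, on such a copy the projections onto finitely many summands would be strictly singular, and a gliding hump would then produce a copy of $\ell_p$ inside $\ell_2$. By \cite{JO}, $X$ is isomorphic to $\ell_p$. This bounds the distortions of the $X_n$ and proves the claim.

By Lemma \ref{witness} and the facts listed at the start of this section, the isomorphism class of $\ell_p$ is
$$\bigcup_\lambda\Lambda_\lambda\ \setminus\ \bigcup_\lambda\bigl(\Lambda_\lambda\cap W_{f(\lambda)}\bigr).$$
Both unions are $\bS_3$.
\end{proof}

\subsection{Recognizing $\ell_p$ is $D_2(\bS_3)$-hard}\label{lplower}

For a finite-dimensional space $E$, let $\gamma_p(E)$ be the infimum of $\|Q\|\|R\|$ over operators $R:E\to\ell_p$ and $Q:\ell_p\to E$ with $QR=\mathrm{id}_E$.

There are subspaces $E_m\subseteq\ell_p^{N_m}$ with $\gamma_p(E_m)>m+1$. If not, $\gamma_p$ would be bounded on the finite-dimensional subspaces of $\ell_p$. Taking ultraproducts and using reflexivity, every closed subspace of $\ell_p$ would then be isomorphic to a complemented subspace of an $L_p$-space, and so would have the approximation property. This contradicts the theorems of Davie, Figiel and Szankowski \cite[Theorems I.2.d.6 and II.1.g.4]{LT}.

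\begin{thm}\label{lp}
For $1<p<\infty$ with $p\ne2$, the class of spaces isomorphic to $\ell_p$ is $D_2(\bS_3)$-complete.
\end{thm}

\begin{proof}
By Proposition \ref{lpbound}, it remains to reduce $A\cap B$ to this class, where $A\subseteq2^\N$ is $\bS_3$ and $B\subseteq2^\N$ is $\bP_3$.

Choose clopen sets $U_{n,i}$ such that $z\in B$ if and only if each set $I_n(z)=\{i:z\in U_{n,i}\}$ is finite. Let $Z(z)$ be the completion of $c_{00}(\N\times\N)$ under
$$\|x\|^p=\sum_n\Bigl(\sum_{i\in I_n(z)}|x(n,i)|^2\Bigr)^{p/2}+\sum_n\sum_{i\notin I_n(z)}|x(n,i)|^p.$$
This norm depends continuously on $z$. If $z\notin B$, then $Z(z)$ contains $\ell_2$. If $z\in B$, then $Z(z)$ is an $\ell_p$-sum of finite-dimensional Hilbert spaces, so it is isomorphic to $\ell_p$ \cite{Pel}.

Next write $A$ as an increasing union of sets $A_m=\bigcap_jO_{m,j}$, with each $O_{m,j}$ open. Fix $m$ and $j$, and write $O_{m,j}$ as a disjoint union of clopen sets $C_i$ for $i\in\N$, some of which may be empty. Choose a basis $x_1,\dots,x_{N_m}$ of $\ell_p^{N_m}$ whose first $s$ terms span $E_m$. Index the unit vectors of a further copy of $\ell_p$ as $e_{i,t}$, for $i\in\N$ and $s<t\le N_m$. In $\ell_p^{N_m}\oplus_p\ell_p$, consider $x_1,\dots,x_s$ together with the vectors
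$$y_{i,t}(z)=\begin{cases}x_t&\text{if }z\in C_i,\\ e_{i,t}&\text{otherwise.}\end{cases}$$
This family is linearly independent, and each member is a locally constant function of $z$. So it defines a code in $\mathcal B$ which depends continuously on $z$. The space $Y_{m,j}(z)$ that it spans is isometric to $\ell_p$ if $z\in O_{m,j}$, and to $E_m\oplus_p\ell_p$ otherwise.

Let $X(z)$ be the $\ell_p$-sum of $Z(z)$ and all the $Y_{m,j}(z)$. If $z\in A\cap B$, then $E_m$ occurs as one of these summands for only finitely many $m$, and so $X(z)$ is isomorphic to $\ell_p$. If $z\notin B$, then $X(z)$ contains $\ell_2$. If $z\notin A$, then every $E_m$ is $1$-complemented in $X(z)$, while $\gamma_p(E_m)\to\infty$. In neither of the last two cases is $X(z)$ isomorphic to $\ell_p$.
\end{proof}

\end{document}
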